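\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal Regression over Large RKHSs\\ for Arbitrary Covariates and Errors of Bounded Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider kernel regression when the regression function and the conditional variance of the response are bounded. Suppose that the regression function lies in an interpolation space of order $\beta\in(0,1)$ between $L^2$ and the RKHS, and that the effective dimension is $O(\lambda^{-p})$. We show that the clipped Ivanov- and Tikhonov-regularised estimators have expected squared error of order $n^{-\beta/(\beta+p)}$ for every $\beta$ and $p$, with no embedding condition. We then construct an estimator whose squared error is of order $n^{-\beta/(\beta+p)}+t/n$ with probability $1-e^{-t}$, under the same assumptions and without knowledge of $\beta$, $p$ or $t$. This order is optimal in both $n$ and $t$, even for Gaussian errors and interpolation between $L^\infty$ and the RKHS. The upper bound follows from an oracle inequality with leading constant one which holds for every covariate distribution. For linear regression in dimension $d$, it gives excess risk of order $(d+t)/n$, removing the logarithm from the distribution-free bound of Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy.
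\end{abstract}

\textbf{Keywords:} Effective Dimension, Heavy Tails, Interpolation Space, Ivanov Regularisation, RKHS

\section{Introduction}

A least-squares estimator is fitted at the observed covariates, but it is judged by its error in $L^2(P)$, where $P$ is the covariate distribution. Its analysis must therefore pass from an empirical norm to a population norm. In a reproducing-kernel Hilbert space (RKHS) $H$, this step is hardest when the regression function $g$ is rough. Elements of $H$ which approximate $g$ then have large norms, and they can be very large on sets which the sample misses.

\citet{PG} study least squares constrained to a ball of $H$, which is called Ivanov regularisation. Their main result concerns a bounded $g$ in an interpolation space of order $\beta$ and errors of bounded variance. It bounds the expected squared $L^2(P)$ error of the clipped estimator by a multiple of $n^{-\beta/(1+\beta)}$. This bound does not benefit from any decay of the eigenvalues of the kernel operator. Its high-probability version needs stronger assumptions on both $g$ and the errors.

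We remove these restrictions. The starting point is that the regularised empirical norm always dominates a fixed multiple of the $L^2(P)$ norm, provided that we delete a random set of probability about $N(\lambda)/n$. Here, $N(\lambda)$ is the effective dimension. A clipped estimator cannot make a large error on so small a set, and this gives the optimal rate in expectation.

The Ivanov-regularised estimator turns out not to have optimal deviations under these weak assumptions. We therefore build an estimator $\hat g$ from truncated pairwise comparisons. If $\E(Y^2\mid X)\le M^2$, then with probability at least $1-e^{-t}$ it satisfies
\[
\|\hat g-g\|_{L^2(P)}^2\le\inf_{h\in H,\,\lambda>0}\left(\|h-g\|_{L^2(P)}^2+\lambda\|h\|_H^2+\frac{cM^2(N(\lambda)+t)}{n}\right).
\]
The constant $c$ is absolute, and $\hat g$ uses only the data, the kernel and $M$.

\section{RKHSs and Their Interpolation Spaces}

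Let $H$ be an RKHS on a measurable space $S$, with kernel $k$ and closed unit ball $B_H$. Put $k_x=k(x,\cdot)$. We assume throughout that $H$ is separable and $k$ is measurable. We do not need $k$ to be bounded. We write $\|\cdot\|_2$ for the $L^2(P)$ norm, which may be infinite on part of $H$. The letter $c$ denotes an absolute constant which may change between appearances.

For $E=L^2(P)$ or $E=L^\infty$ and $\beta\in(0,1)$, the interpolation space $[E,H]_{\beta,\infty}$ has the norm
\[
\|g\|_{\beta}=\sup_{s>0}s^{-\beta}\inf_{h\in H}\left(\|g-h\|_E+s\|h\|_H\right).
\]
We do not require $H$ to be dense in $E$. Comparing with $h=0$ and $h=g$ shows that
\begin{equation}\label{eInter}
\|g\|_\beta\le\|g\|_E^{1-\beta}\|g\|_H^\beta\quad\text{for }g\in H.
\end{equation}
We measure approximation errors by
\[
A(\lambda)=\inf_{h\in H}\left(\|h-g\|_2^2+\lambda\|h\|_H^2\right),\qquad I_2(g,r)=\inf_{h\in rB_H}\|h-g\|_2^2,
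\]
and by $I_\infty(g,r)$, which uses the supremum norm instead. If $\|g\|_\beta\le B$ for $E=L^2(P)$, then taking $s=\lambda^{1/2}$ gives
\begin{equation}\label{eApprox}
A(\lambda)\le B^2\lambda^\beta\quad\text{and}\quad I_2(g,r)\le4B^2\lambda^\beta\ \text{ for }r\ge2B\lambda^{(\beta-1)/2}.
\end{equation}
When $E=L^\infty$, the second bound also holds for $I_\infty$.

If $\int k(x,x)\,dP<\infty$, the operator $\Sigma=\int k_x\otimes k_x\,dP$ on $H$ has finite trace. Its non-zero eigenvalues $\mu_j$ are those of the kernel operator $T$ on $L^2(P)$, and the effective dimension is
\[
N(\lambda)=\sum_j\frac{\mu_j}{\mu_j+\lambda}.
\]
If the integral is infinite, we set $N(\lambda)=\dim H$. In both cases $N(\lambda)\le\dim H$, and $N(\lambda/a)\le aN(\lambda)$ for $a\ge1$. We have $N(\lambda)=O(\lambda^{-p})$ for $p=1$ whenever $k$ is bounded, and for $p<1$ whenever $\mu_j=O(j^{-1/p})$.

\section{Literature Review}

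The benchmark rate $n^{-\beta/(\beta+p)}$ goes back to \citet{CD}, who treat regression functions in $H$. For $\beta<1$, \citet{SHS} obtain it with high probability for the clipped Tikhonov-regularised estimator. They assume bounded responses and that $\|h\|_\infty$ is at most a multiple of $\|h\|_H^p\|h\|_2^{1-p}$ on $H$. Without such a condition, \citet{LRRC} obtain the rate for $\beta+p>1$. \citet{FS} extend the range to $\beta+p>\alpha$ if $T^{\alpha/2}(L^2(P))$ embeds in $L^\infty$, and \citet{ZLLL} allow $g$ to be unbounded in that range. The same restriction appears in recent work such as \citet{WW}. For errors with finitely many higher moments, \citet{MMMG} prove bounds which include a term polynomial in the inverse failure probability.

The closest result covering every $\beta$ and $p$ is due to \citet{JCO}. They clip a Tikhonov-regularised estimator which is trained on a subsample of random size. For bounded responses, $g\in T^{\beta/2}(L^2(P))$ and $\sum_j\mu_j^p<\infty$, they obtain the benchmark rate in expectation, with tuning which depends on $\beta$ and $p$. They conjecture that the randomisation is unnecessary, and ask whether boundedness can be replaced by moment conditions.

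The closest oracle inequalities concern linear regression in $\real^d$ with arbitrary $P$ and $\E(Y^2\mid X)\le M^2$. Building on \citet{FW}, \citet{MVZ} show that clipped least squares has expected excess risk of order $M^2d/n$. They also construct an estimator, depending on $t$, whose excess risk is of order $M^2(d\log(n/d)+t)/n$ with probability $1-e^{-t}$. \citet{TLSJ} describe this as the best known guarantee, and their extension to infinite variance inherits its logarithm.

Our proofs borrow several ideas. Determinant potentials and leave-one-out identities for leverages come from online regression \citep{Vovk,FW}. Potential methods for spectral inequalities are developed by \citet{BSS} and \citet{SV}. The combination of a forward and a reverse martingale in Lemma \ref{lLev} follows \citet{ACSZ}. The averaging over subsamples in Lemma \ref{lLocal} is in the spirit of \citet{CS}. Comparisons based on truncated loss differences are used by \citet{AC}, and resolving pairwise comparisons by a mixed strategy is the idea behind maximal lotteries \citep{Fish}.

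\section{Contribution}

Theorem \ref{tTrim} compares the empirical and population norms for arbitrary $P$. We use it in Theorem \ref{tExp} and Corollary \ref{cExp} to improve the rate of \citet{PG} to $n^{-\beta/(\beta+p)}$ for the same estimator. These results also show that clipped Tikhonov regularisation attains this rate without randomisation or bounded responses.

Our main result is the oracle inequality in Theorem \ref{tMain}. It gives an adaptive high-probability bound for every $\beta$ and $p$ under bounded variance (Corollary \ref{cMain}), and it removes the logarithm from the bound of \citet{MVZ} (Corollary \ref{cLin}). Table \ref{tRes} compares the rates. Theorem \ref{tLower} shows that all entries of its last row are optimal. In particular, it supplies the lower bound for $L^\infty$ interpolation which \citet{PG} ask for.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
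Estimator & Clipped Ivanov & Clipped Ivanov & $\hat g$\\
Regression Function & $L^2(P)$ Interpolation & $L^\infty$ Interpolation & $L^2(P)$ Interpolation\\
Errors & Bounded Variance & Subgaussian & Bounded Variance\\
Bound Type & Expectation & Probability $1-e^{-t}$ & Probability $1-e^{-t}$\\ \hline
Page and Gr\"unew\"alder & $n^{-\beta/(1+\beta)}$ & $(t/n)^{\beta/(1+\beta)}$ & none\\
This Paper & $n^{-\beta/(\beta+p)}$ & $n^{-\beta/(\beta+p)}+t/n$ & $n^{-\beta/(\beta+p)}+t/n$
\end{tabular}
\caption{Orders of the squared $L^2(P)$ error for bounded $g$. A bounded kernel always permits $p=1$.}\label{tRes}
\end{table}

\section{Problem Definition}

Let $Z_i=(X_i,Y_i)$ for $1\le i\le n$ be independent copies of $Z=(X,Y)$, where $X\sim P$ and $\E(Y\mid X)=g(X)$. Let $P_n$ be the empirical distribution of the $X_i$, and let $\|\cdot\|_n$ be the $L^2(P_n)$ norm. Each result uses some of the following assumptions.
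\begin{itemize}
\item[($Y$0)] $\E(Y^2\mid X)\le M^2$ almost surely.
\item[($Y$1)] $\operatorname{var}(Y\mid X)\le\sigma^2$ almost surely.
\item[($Y$2)] $\E(\exp(s(Y-g(X)))\mid X)\le\exp(\sigma^2s^2/2)$ almost surely for all $s\in\real$.
\item[($g$1)] $g\in[L^2(P),H]_{\beta,\infty}$ with norm at most $B$, where $\beta\in(0,1)$.
\item[($g$2)] $\|g\|_\infty\le C$.
\item[($g$3)] $g\in[L^\infty,H]_{\beta,\infty}$ with norm at most $B$, where $\beta\in(0,1)$.
\item[($N$)] $N(\lambda)\le Q\lambda^{-p}$ for all $\lambda>0$, where $p\in(0,1]$.
\end{itemize}
The constants $M,\sigma,B,C,Q$ are positive. Note that ($Y$2) implies ($Y$1), and ($g$3) implies ($g$1). Under ($Y$1) and ($g$2) we always put $M^2=C^2+\sigma^2$, so that ($Y$0) holds. The rates are expressed through
\[
\lambda_n=\left(\frac{M^2Q}{B^2n}\right)^{1/(\beta+p)},\qquad r_n=2B\lambda_n^{(\beta-1)/2},\qquad \delta_n=B^{2p/(\beta+p)}\left(\frac{M^2Q}{n}\right)^{\beta/(\beta+p)}.
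\]
These satisfy $\delta_n=B^2\lambda_n^\beta=M^2Q\lambda_n^{-p}/n$.

\section{Empirical and Population Norms}

Let $\Sigma_j=\sum_{i\le j}k_{X_i}\otimes k_{X_i}$. For $\gamma>0$, define the leverage function, the degrees of freedom and their mean by
\[
\ell_j(x)=\langle k_x,(\Sigma_j+\gamma)^{-1}k_x\rangle_H,\qquad D_j(\gamma)=\sum_{i\le j}\ell_j(X_i),\qquad d_j(\gamma)=\E D_j(\gamma).
\]
If $K$ is the matrix with entries $k(X_i,X_j)$, then
\[
D_n(\gamma)=\tr(\Sigma_n(\Sigma_n+\gamma)^{-1})=\tr(K(K+\gamma)^{-1}).
\]
Lemma \ref{lLev} shows that $d_n(n\lambda)\le N(\lambda)$.

\begin{theorem}\label{tTrim}
Let $n\ge1$ and $\gamma>0$. There is a set $G\subseteq S$, depending on $P$ and measurably on $X_1,\dots,X_n$, such that
\[
n\int_Gf^2\,dP\le16\left(\sum_{i=1}^nf(X_i)^2+\gamma\|f\|_H^2\right)\quad\text{for all }f\in H,
\]
and such that $U=nP(G^c)+n\int_G\ell_n\,dP$ satisfies
\[
\E U\le36d_n(\gamma)\quad\text{and}\quad\E\exp(U/288)\le\exp(4d_n(\gamma)).
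\]
\end{theorem}

There is no lower limit on $\gamma$, which is what allows us to treat every $\beta$. The set $G$ appears only in the analysis.

\section{Estimator Definition}

\subsection{Least-Squares Estimators}

Let $V_a$ be the projection of $\real$ onto $[-a,a]$, and put $V=V_C$. The Ivanov- and Tikhonov-regularised estimators are
\[
\hat h_r=\argmin_{f\in rB_H}\frac1n\sum_{i=1}^n(f(X_i)-Y_i)^2,\qquad\hat f_\lambda=\argmin_{f\in H}\left(\frac1n\sum_{i=1}^n(f(X_i)-Y_i)^2+\lambda\|f\|_H^2\right).
\]
We take $\hat h_r$ in the span of the $k_{X_i}$, which makes it unique and measurable \citep{PG}.

\subsection{A Comparison Estimator}\label{ssComp}

We define $\hat g$ for $M=1$. For general $M$, divide the responses by $M$ and multiply the resulting estimator by $M$. Let $\eta\in(0,1/2]$ be a small absolute constant, which is fixed in Appendix \ref{aMain}. Write $\tilde f=V_2f$ and $b(u)=|u-V_2u|$. Define
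\[
\omega(u)=\eta^{1/2}\min(b(u),1)+\min(\eta b(u)^2,1/\eta),\qquad\hat\Gamma(r)=\inf_{\gamma>0}\left(\gamma r^2+D_n(\gamma)\right).
\]
The penalty of $f\in H$ is
\[
\hat\Pi(f)=\int\omega(f)\,dP_n+\frac{\hat\Gamma(\|f\|_H)}{\eta n}.
\]
The first term charges $f$ a bounded amount at each covariate where it is clipped. The second measures the complexity of the smallest centred ball containing $f$. We compare $f$ with $h$ through
\begin{align*}
\hat\Delta(f,h)&=\frac1n\sum_{i=1}^nV_{1/\eta}\left((Y_i-\tilde f(X_i))^2-(Y_i-\tilde h(X_i))^2\right),\\
\Psi(f,h)&=\hat\Delta(f,h)+\eta^{-1/4}\left(\hat\Pi(f)-\hat\Pi(h)\right).
\end{align*}
These comparisons need not be transitive, so we look for a winning mixture.

\begin{lemma}\label{lGame}
There are finitely many $f_j\in H$ and weights $w_j\ge0$ summing to $1$, chosen measurably from the data, such that $\sum_jw_j\Psi(f_j,h)\le1/n$ for all $h\in H$.
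\end{lemma}

Our estimator is $\hat g=\sum_jw_j\tilde f_j$.

\section{Expectation Bounds}

On the set $G$ of Theorem \ref{tTrim}, a fixed-design bound controls the error of a least-squares estimator. Outside $G$, the clipped estimator is within $2C$ of $g$. Adding the two parts gives the following result.

\begin{theorem}\label{tExp}
Assume ($Y$1) and ($g$2). Let $r,\lambda>0$, and let $\hat f$ be either $\hat h_r$ or $\hat f_\lambda$. We have
\[
\E\|V\hat f-g\|_2^2\le98I_2(g,r)+384\lambda r^2+\frac{144M^2N(\lambda)}{n}.
\]
\end{theorem}

Taking $\lambda=\lambda_n$ and using \eqref{eApprox} gives the rate.

\begin{corollary}\label{cExp}
Assume ($Y$1), ($g$1), ($g$2) and ($N$). Let $\hat f$ be $\hat h_r$ with $r\in[r_n,2r_n]$, or $\hat f_{\lambda_n}$. Then $\E\|V\hat f-g\|_2^2\le c\delta_n$.
\end{corollary}

\subsection{Validation}

Suppose that we have $\tilde n\ge n$ further independent copies of $Z$. Let $R$ consist of the numbers $2^j$ for integers $0\le j\le(\log n)^2$. Let $\hat r$ be the smallest $r\in R$ which minimises the squared loss of $V\hat h_r$ on the new data. Bounded variance is also enough for this step.

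\begin{theorem}\label{tVal}
Assume ($Y$1), ($g$1), ($g$2) and ($N$). For all $n$ above a threshold depending only on $\beta,p,B,Q$ and $M$, we have $\E\|V\hat h_{\hat r}-g\|_2^2\le c\delta_n$.
\end{theorem}

\section{High-Probability Bounds}

We begin with subgaussian errors and approximation in $L^\infty$, the setting of \citet{PG}. Here the confidence level costs only an additive term of order $t/n$.

\begin{theorem}\label{tProb}
Assume ($Y$2) and ($g$2). Let $r,\lambda>0$ and $t\ge1$, and let $\hat f$ be either $\hat h_r$ or $\hat f_\lambda$. With probability at least $1-e^{-t}$,
\[
\|V\hat f-g\|_2^2\le98I_\infty(g,r)+384\lambda r^2+\frac{cM^2(N(\lambda)+t)}{n}.
\]
Under ($g$3) and ($N$), this is at most $c(\delta_n+M^2t/n)$ for $r=r_n$ and $\lambda=\lambda_n$.
\end{theorem}

We would like the same order under ($Y$1) and ($g$1). This is false for $V\hat h_r$, even without noise.

\begin{theorem}\label{tFail}
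Let $\beta\in(0,1)$, $p\in(0,1]$, $n\ge2$ and $\rho\ge1$. There is a problem with $Y=g(X)$ and $k(x,x)\le17$, satisfying ($g$1), ($g$2) and ($N$) with $B=9$, $C=1$ and $Q=34$, for which
\[
\prob\left(\inf_{0<r\le\rho}\|V\hat h_r-g\|_2^2\ge n^{-\beta}/8\right)\ge\rho^{-2\beta/(1-\beta)}/2.
\]
\end{theorem}

Let $\rho$ be any power of $n$ and let $t$ be a large multiple of $\log n$. If $\beta+p<1$, then $n^{-\beta}$ is of larger order than $n^{-\beta/(\beta+p)}+t/n$. Hence no choice of $r\le\rho$, even from the data, achieves the desired bound. The comparison estimator does achieve it.

\begin{theorem}\label{tMain}
Assume ($Y$0). For every $t\ge1$, with probability at least $1-e^{-t}$,
\[
\|\hat g-g\|_2^2\le\inf_{\lambda>0}\left(A(\lambda)+\frac{cM^2(N(\lambda)+t)}{n}\right).
\]
\end{theorem}

Since $\hat g$ does not depend on $\lambda$ or $t$, it needs no validation set. Taking $\lambda=\lambda_n$ gives the next result.

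\begin{corollary}\label{cMain}
Assume ($Y$1), ($g$1), ($g$2) and ($N$). For every $t\ge1$, with probability at least $1-e^{-t}$,
\[
\|\hat g-g\|_2^2\le c\left(B^{2p/(\beta+p)}\left(\frac{M^2Q}{n}\right)^{\beta/(\beta+p)}+\frac{M^2t}{n}\right).
\]
\end{corollary}

For the linear kernel on $\real^d$ we have $N(\lambda)\le d$, and we can let $\lambda\to0$ instead.

\begin{corollary}\label{cLin}
Let $P$ be any distribution on $\real^d$, let $k(x,x')=x^{\mathsf T}x'$ and assume ($Y$0). For every $t\ge1$, with probability at least $1-e^{-t}$,
\[
\|\hat g-g\|_2^2-\inf_{w\in\real^d}\int(w^{\mathsf T}x-g(x))^2\,dP\le\frac{cM^2(d+t)}{n}.
\]
\end{corollary}

\section{Lower Bounds}

\begin{theorem}\label{tLower}
Let $\beta\in(0,1)$ and $p\in(0,1]$. There are a kernel with $k(x,x)\le1$ and a constant $c_{\beta,p}>0$ such that the following hold for every $n\ge2$ and every estimator $\hat f$. In both parts, the errors are standard normal and independent of $X$.
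\begin{enumerate}
\item[(a)] For each $t\in[2,n]$, there are $P$ and $g$ satisfying ($g$2), ($g$3) and ($N$) with $B=C=Q=1$ such that
\[
\prob\left(\|\hat f-g\|_2^2\ge c_{\beta,p}\left(n^{-\beta/(\beta+p)}+t/n\right)\right)\ge e^{-t}.
\]
\item[(b)] There are $P$ and $g$ satisfying ($g$1) and ($N$) with $B=Q=1$ such that $\|\hat f-g\|_2^2\ge(2n)^{-\beta}$ with probability at least $1/4$.
\end{enumerate}
\end{theorem}

Part (a) shows that our rates are minimax optimal, and $t=2$ gives the statement for expectations. The distribution $P$ depends on $n$. This is unavoidable for $p=1$, because a bounded kernel and a fixed $P$ have $N(\lambda)=o(1/\lambda)$ as $\lambda\to0$. Part (b) shows that ($g$2) cannot be dropped when $\beta+p<1$.

\section{Discussion}

For a bounded regression function and errors of bounded variance, the minimax squared error at confidence $1-e^{-t}$ is of order $n^{-\beta/(\beta+p)}+t/n$. This holds for all $\beta\in(0,1)$, $p\in(0,1]$ and $2\le t\le n$, and a single estimator attains it throughout. Neither Gaussian errors nor $L^\infty$ interpolation improves the order. In expectation, Ivanov regularisation with clipping and validation is already optimal.

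The estimator $\hat g$ has practical limitations. It requires a bound $M$, our constants are large, and we do not know how to compute it in polynomial time. Whether an efficient estimator can satisfy Theorem \ref{tMain} is left open.

\appendix

\section{Proof of the Norm Comparison}

We use the following inequality for self-bounding functions \citep[Theorem 6.12]{BLM}. Let $D\ge0$ be a function of independent variables, and let $D^{(i)}$ be a function of all but the $i$th. If $0\le D-D^{(i)}\le1$ and $\sum_i(D-D^{(i)})\le D$, then $\E e^{sD}\le\exp((e^s-1)\E D)$ for all $s\in\real$.

Fix $\gamma$, omit it from the notation where convenient, and put $L_j=\int\ell_j/(1+\ell_j)\,dP$. Both $\ell_j$ and $L_j$ are non-increasing in $j$.

\begin{lemma}\label{lLev}
The sequence $D_j$ is non-decreasing, and $d_n(n\lambda)\le N(\lambda)$ for all $\lambda>0$. For $j\ge1$ and $s\in\real$,
\begin{gather}
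\E\exp(sD_j)\le\exp((e^s-1)d_j),\label{eSelf}\\
j\,\E L_{j-1}=d_j,\qquad\E\exp(jL_{j-1}/8)\le\exp(4d_j).\label{eLev}
\end{gather}
\end{lemma}

\begin{proof}
Let $D_j^{(i)}$ be the degrees of freedom with $X_i$ omitted, and let $\Lambda=\Sigma_j+\gamma-k_{X_i}\otimes k_{X_i}\succeq\gamma$. By the Sherman--Morrison formula,
\[
0\le D_j-D_j^{(i)}=\frac{\gamma\|\Lambda^{-1}k_{X_i}\|_H^2}{1+\langle k_{X_i},\Lambda^{-1}k_{X_i}\rangle_H}\le\frac{\langle k_{X_i},\Lambda^{-1}k_{X_i}\rangle_H}{1+\langle k_{X_i},\Lambda^{-1}k_{X_i}\rangle_H}=\ell_j(X_i)\le1.
\]
This gives monotonicity and \eqref{eSelf}.

We always have $D_n\le\dim H$. If $\Sigma$ has finite trace, let $(e_l)$ be an orthonormal basis of its eigenvectors and let $\varphi(u)=u/(u+n\lambda)$. Two applications of Jensen's inequality give
\[
d_n(n\lambda)=\sum_l\E\langle e_l,\varphi(\Sigma_n)e_l\rangle_H\le\sum_l\varphi\left(\E\langle e_l,\Sigma_ne_l\rangle_H\right)=N(\lambda).
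\]

Now let $\xi_i=\ell_i(X_i)=\ell_{i-1}(X_i)/(1+\ell_{i-1}(X_i))\in[0,1]$ for $i\le j$. Let $\mathcal G_i$ be generated by the functions of $X_1,\dots,X_j$ which are symmetric in their first $i$ arguments. Independence and exchangeability give
\[
\E(\xi_i\mid X_1,\dots,X_{i-1})=L_{i-1},\qquad\E(\xi_i\mid\mathcal G_i)=D_i/i\le D_j/i.
\]
The identity in \eqref{eLev} follows. In the rest of the proof, sums are over $j/2<i\le j$, so that $\sum1/i\le1$. Since $e^{-u}\le1-u/2$ on $[0,1]$, the first conditional mean gives
\[
\E\exp\left(\sum(L_{i-1}/2-\xi_i)\right)\le1.
\]
Since $e^u\le1+2u$ on $[0,1]$, the second gives $\E(e^{\xi_i}\mid\mathcal G_i)\le\exp(2D_j/i)$. The variables $D_j$ and $\xi_l$ for $l>i$ are $\mathcal G_i$-measurable. Conditioning on the $\mathcal G_i$ in increasing order of $i$ therefore yields
\[
\E\exp\left(\sum\xi_i\right)\le\E\exp(2D_j)\le\exp(8d_j).
\]
By the Cauchy--Schwarz inequality, $\E\exp(\sum L_{i-1}/4)\le\exp(4d_j)$. Finally, $\sum L_{i-1}\ge jL_{j-1}/2$.
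\end{proof}

\begin{proof}[Proof of Theorem \ref{tTrim}]
Let $m=\lfloor n/2\rfloor$ and $m'=n-m$, so that $n/2\le m'\le m+1\le n$. Write $\E_m$ for expectation given $X_1,\dots,X_m$. Put
\[
G_0=\{\ell_m\le1\},\qquad v_x=\one_{G_0}(x)(\Sigma_m+\gamma)^{-1/2}k_x.
\]
Then $\|v_x\|_H^2=\one_{G_0}(x)\ell_m(x)$ and
\begin{equation}\label{eG0}
P(G_0^c)+\int_{G_0}\ell_m\,dP=\int\min(1,\ell_m)\,dP\le2L_m.
\end{equation}
Let $\Lambda_m$ be the identity $I$ on $H$. For $m<i\le n$, define
\begin{gather*}
q_i(x)=\langle v_x,\Lambda_{i-1}^{-1}v_x\rangle_H,\qquad G_i=\{q_i\le1\},\qquad\pi_i=\int\min(1,q_i)\,dP,\\
\Theta_i=\int_{G_i}v_x\otimes v_x\,dP,\qquad\Lambda_i=\Lambda_{i-1}-\Theta_i/4+v_{X_i}\otimes v_{X_i}.
\end{gather*}
The positive operator $\Lambda_{i-1}^{-1/2}\Theta_i\Lambda_{i-1}^{-1/2}$ has trace at most $\pi_i\le1$. Hence
\[
3\Lambda_{i-1}/4\preceq\Lambda_{i-1}-\Theta_i/4\preceq\Lambda_{i-1}.
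\]
By induction, each $\Lambda_i$ is positive and invertible. It differs from $I$ by an operator of finite trace, so it has a Fredholm determinant. The trace bound and the formula for a rank-one update give
\[
\det\Lambda_i\ge(1-\pi_i/4)(1+q_i(X_i))\det\Lambda_{i-1}.
\]
Using $1/(1+q)\le1-\min(1,q)/2$, we obtain
\[
\E\left(\frac{\det\Lambda_{i-1}}{\det\Lambda_i}\,\middle|\,X_1,\dots,X_{i-1}\right)\le\frac{1-\pi_i/2}{1-\pi_i/4}\le1-\frac{\pi_i}{4}\le e^{-\pi_i/4}.
\]
Let $\pi=\sum_{i>m}\pi_i$. As $\pi_i$ depends only on $X_1,\dots,X_{i-1}$, it follows that $\E_m(e^{\pi/4}/\det\Lambda_n)\le1$. On the other hand,
\[
\det\Lambda_n\le\det\left(I+\sum_{i>m}v_{X_i}\otimes v_{X_i}\right)\le\prod_{i>m}(1+\|v_{X_i}\|_H^2),
\]
so $\E_m\det\Lambda_n\le\exp(2m'L_m)$ by \eqref{eG0}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{ePi}
\E_m\exp(\pi/8)\le\exp(m'L_m).
\end{equation}

Let $G$ consist of the points of $G_0$ which lie in at least half of the sets $G_{m+1},\dots,G_n$. Evaluating the non-negative quadratic form of $\Lambda_n$ at $(\Sigma_m+\gamma)^{1/2}f$ shows that
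\[
\frac{m'}{8}\int_Gf^2\,dP\le\frac14\sum_{i>m}\int_{G_0\cap G_i}f^2\,dP\le\sum_{i=1}^nf(X_i)^2+\gamma\|f\|_H^2.
\]
This is the first claim. Since $P(G_i^c)\le\pi_i$, Markov's inequality gives $P(G_0\setminus G)\le2\pi/m'$. Together with \eqref{eG0} and $\ell_n\le\ell_m$, this shows that $U\le4m'L_m+4\pi$. By \eqref{ePi} and Jensen's inequality,
\[
\E_mU\le36m'L_m,\qquad\E_m\exp(U/288)\le\exp(m'L_m/8).
\]
Apply \eqref{eLev} with $j=m+1$, and use $d_{m+1}\le d_n$.
\end{proof}

\section{Proof of the Bounds for Least-Squares Estimators}

\begin{proof}[Proof of Theorems \ref{tExp} and \ref{tProb}]
Let $\eps_i=Y_i-g(X_i)$ and $\|u\|_*^2=\|u\|_n^2+\lambda\|u\|_H^2$. Put
\[
W=\sup_{\|u\|_*\le1}\frac1n\sum_{i=1}^n\eps_iu(X_i).
\]
Then $nW^2=\eps^{\mathsf T}K_\lambda\eps$, where $K_\lambda=K(K+n\lambda)^{-1}$ has eigenvalues in $[0,1]$ and trace $D_n(n\lambda)$.

Fix $h\in rB_H$ and let $u=\hat f-h$. If $\hat f=\hat h_r$, first-order optimality gives $\sum_i(\hat f(X_i)-Y_i)u(X_i)\le0$, and $\|u\|_H\le2r$. If $\hat f=\hat f_\lambda$, the same sum equals $-n\lambda\langle\hat f,u\rangle_H$. In both cases,
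\[
\|u\|_*^2\le\frac1n\sum_{i=1}^n(Y_i-h(X_i))u(X_i)+2\lambda r\|u\|_H\le\left(W+\|h-g\|_n+2\lambda^{1/2}r\right)\|u\|_*.
\]
Apply Theorem \ref{tTrim} with $\gamma=n\lambda$. We use $|V\hat f-g|\le|u|+|h-g|$ on $G$ and $|V\hat f-g|\le2C$ elsewhere to find
\begin{align}
\|V\hat f-g\|_2^2&\le32\|u\|_*^2+2\|h-g\|_2^2+4C^2U/n\notag\\
&\le96W^2+96\|h-g\|_n^2+2\|h-g\|_2^2+384\lambda r^2+4C^2U/n.\label{eLS}
\end{align}
Under ($Y$1), $\E W^2\le\sigma^2N(\lambda)/n$. Also, $\E U\le36N(\lambda)$. Taking expectations and then the infimum over $h$ proves Theorem \ref{tExp}.

Now assume ($Y$2), and let $\zeta$ be an independent standard normal vector in $\real^n$. Integrating $\exp(\zeta^{\mathsf T}K_\lambda^{1/2}\eps/(2^{1/2}\sigma))$ over $\zeta$ and $\eps$ in both orders gives
\[
\E\exp\left(\frac{nW^2}{4\sigma^2}\right)\le\E\det(I-K_\lambda/2)^{-1/2}\le\E\exp(D_n(n\lambda)/2)\le\exp(N(\lambda)),
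\]
where the last step uses Lemma \ref{lLev}. With probability at least $1-2e^{-t}$, we therefore have $nW^2\le4\sigma^2(N(\lambda)+t)$ and $U\le288(4N(\lambda)+t)$. This event does not depend on $h$. Bound both norms of $h-g$ in \eqref{eLS} by the supremum norm, take the infimum over $h$ and replace $t$ by $t+\log2$. The last statement of Theorem \ref{tProb} follows from \eqref{eApprox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tVal}]
Since $r_n$ is a multiple of a positive power of $n$, there is an $s\in R\cap[r_n,2r_n]$ for large $n$. Condition on the training data and put $f_r=V\hat h_r$. The loss difference
\[
(Y-f_r(X))^2-(Y-f_s(X))^2=(f_s(X)-f_r(X))(2Y-f_r(X)-f_s(X))
\]
has second moment at most $16M^2\|f_r-f_s\|_2^2$. Let $\zeta_r$ be its mean minus its validation average, divided by $\|f_r-f_s\|_2$, with $0/0=0$. Then $\zeta=\max_{r\in R}|\zeta_r|$ satisfies $\E\zeta^2\le16M^2|R|/\tilde n$. By the definition of $\hat r$,
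\[
\|f_{\hat r}-g\|_2^2-\|f_s-g\|_2^2\le\zeta\left(\|f_{\hat r}-g\|_2+\|f_s-g\|_2\right).
\]
Hence $\|f_{\hat r}-g\|_2\le\|f_s-g\|_2+\zeta$. The result follows from Corollary \ref{cExp}, because $|R|/n=o(\delta_n)$.
\end{proof}

\section{Uniform Bounds with Truncated Squares}

We use three standard inequalities \citep[Chapters 2, 11 and 12]{BLM}. First, independent $\xi_i\in[0,1]$ satisfy
\begin{equation}\label{eChern}
\textstyle\sum_i\xi_i\le2\sum_i\E\xi_i+t
\end{equation}
with probability at least $1-e^{-t}$. Second, if $\varphi_i$ is $\kappa_i$-Lipschitz with $\varphi_i(0)=0$ and the $\eps_i$ are independent Rademacher variables, then the contraction principle gives $\E\sup_a\sum_i\eps_i\varphi_i(a_i)\le\E\sup_a\sum_i\eps_i\kappa_ia_i$, for $a$ in any bounded set of vectors. Third, let $W=\sup_\psi\sum_i\psi(Z_i)$, over a countable class of centred functions with $|\psi|\le2$ and $\sum_i\E\psi(Z_i)^2\le v$. Talagrand's inequality gives $W\le2\E W+c((vt)^{1/2}+t)$ with probability at least $1-e^{-t}$. All suprema over $H$ below reduce to countable ones by continuity and separability.

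Call a measurable function $\phi:\real\times(S\times\real)\to[-1,1]$ \emph{admissible} if $\phi(0,z)=0$ and $\phi(\cdot,z)$ is $\kappa(z)$-Lipschitz, where $\E(\kappa(Z)^2\mid X)\le1$. For $z=(x,y)$, write $\phi_f(z)=\phi(f(x),z)$ and $\bar\phi_f=\phi_f-\E\phi_f(Z)$. The deterministic counterpart of $\hat\Gamma$ is
\[
\Gamma(r)=\inf_{\gamma>0}\left(\gamma r^2+d_n(\gamma)\right).
\]

\begin{lemma}\label{lLocal}
Let $\phi$ be admissible and $t\ge1$. With probability at least $1-e^{-t}$, every $f\in H$ satisfies
\[
\left|\sum_{i=1}^n\bar\phi_f(Z_i)\right|\le c\left(\sum_{i=1}^n\min(f(X_i)^2,1)+\Gamma(\|f\|_H)+t\right).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: untruncated squares.} Fix $\gamma$ and put $d=d_n(\gamma)$. For a fixed $J\subseteq\{1,\dots,n\}$, let
\[
\Xi_J=\sup_{f\in H}\left(\sum_{i\in J}\left(\bar\phi_f(Z_i)-f(X_i)^2\right)-\gamma\|f\|_H^2\right).
\]
We claim that there is an absolute constant $c_0$ such that
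\begin{equation}\label{eXi}
\E\exp(\Xi_J/c_0)\le c_0e^{d}.
\end{equation}
A single index contributes at most $2$ to $\Xi_J$. We may therefore assume that $J$ is the disjoint union of two sets $J_1,J_2$ of equal size $m\ge1$. Apply Theorem \ref{tTrim} to the covariates indexed by $J_1$, obtaining $G$, $U$ and a leverage function $\ell$. Condition on these covariates and put $\|f\|_{J_1}^2=\sum_{i\in J_1}f(X_i)^2+\gamma\|f\|_H^2$. For $s>0$, let
\[
W_s=\sup_{\|f\|_{J_1}^2\le s}\ \sum_{i\in J_2}\left(\phi_f(Z_i)\one_G(X_i)-\E(\phi_f(Z)\one_G(X))\right).
\]
The variances of the summands add up to at most $m\int_Gf^2\,dP\le16s$. Symmetrisation, contraction and the Cauchy--Schwarz inequality give
\[
\E W_s\le2\,\E\sup_{\|f\|_{J_1}^2\le s}\sum_{i\in J_2}\eps_i\kappa(Z_i)\one_G(X_i)f(X_i)\le2\left(sm\int_G\ell\,dP\right)^{1/2}\le2(sU)^{1/2}.
\]
Apply Talagrand's inequality with $s=2^j$ and confidence parameter $t+j$, for each integer $j\ge1$. With conditional probability at least $1-e^{-t}$, for all such $j$,
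\[
W_{2^j}\le c\left((2^j(U+t+j))^{1/2}+t+j\right)\le2^j/4+c(U+t).
\]
Given $f$, take the least $j\ge1$ with $\|f\|_{J_1}^2\le2^j$, so that $2^j\le2\|f\|_{J_1}^2+2$. The part of $\sum_{i\in J_2}\bar\phi_f(Z_i)$ coming from $G^c$ is at most $\sum_{i\in J_2}\one_{G^c}(X_i)+mP(G^c)$. By \eqref{eChern}, this is at most $3U+t$ with conditional probability at least $1-e^{-t}$. Also, $U\le288(4d+t)$ with probability at least $1-e^{-t}$, as $d_m\le d_n$. Hence, with probability at least $1-3e^{-t}$,
\[
\sum_{i\in J_2}\bar\phi_f(Z_i)\le\|f\|_{J_1}^2/2+c(d+t)\quad\text{for all }f\in H.
\]
Exchanging $J_1$ and $J_2$ and adding shows that $\prob(\Xi_J>c(d+t))\le6e^{-t}$ for all $t\ge1$. Integrating this tail proves \eqref{eXi}.

\emph{Step 2: truncation.} Average over all subsets by setting
\[
\Xi=\log\left(2^{-n}\sum_J\exp(\Xi_J/c_0)\right).
\]
By \eqref{eXi} and Markov's inequality, $\Xi\le d+t+\log c_0$ with probability at least $1-e^{-t}$. Given any $f\in H$, let $O=\{i:|f(X_i)|>1\}$. A proportion $2^{-|O|}$ of the sets $J$ avoid $O$, and each $i\notin O$ belongs to half of these. Keeping only these sets and applying Jensen's inequality gives
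\[
\Xi\ge-|O|\log2+\frac1{c_0}\left(\frac12\sum_{i\notin O}\left(\bar\phi_f(Z_i)-f(X_i)^2\right)-\gamma\|f\|_H^2\right).
\]
Furthermore, $\sum_{i\in O}\bar\phi_f(Z_i)\le2|O|$. Thus, with probability at least $1-e^{-t}$,
\begin{equation}\label{eFixed}
\sum_{i=1}^n\bar\phi_f(Z_i)\le c\left(\sum_{i=1}^n\min(f(X_i)^2,1)+\gamma\|f\|_H^2+d_n(\gamma)+t\right)\quad\text{for all }f\in H.
\end{equation}

\emph{Step 3: uniformity in $\gamma$.} For an integer $j\ge1$, consider the event \eqref{eFixed} with $d_n(\gamma)$ replaced by $2j$. It has probability at least $1-e^{-t-j}$ whenever $d_n(\gamma)\le j$. These events increase with $\gamma$, so their intersection over all such $\gamma$ obeys the same probability bound. Take a union bound over $j$, and for each $\gamma$ use $j=\lfloor d_n(\gamma)\rfloor+1$. Then \eqref{eFixed} holds for all $\gamma$ at once, with a larger $c$. Take the infimum over $\gamma$, repeat the argument for $-\phi$ and replace $t$ by $t+\log2$.
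\end{proof}

The next lemma allows the estimator to use $\hat\Gamma$ in place of $\Gamma$.

\begin{lemma}\label{lGamma}
Let $r_0\ge0$ and $t\ge1$. With probability at least $1-2e^{-t}$, we have $\hat\Gamma(r_0)\le2\Gamma(r_0)+3t$, and $\Gamma(r)\le4\hat\Gamma(r)+8t$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\gamma r_0^2+d_n(\gamma)\le\Gamma(r_0)+1$. By \eqref{eSelf} with $s=1$, $D_n(\gamma)\le2d_n(\gamma)+t$ with probability at least $1-e^{-t}$. This gives the first bound.

Let $j\ge1$ be an integer. By \eqref{eSelf} with $s=-1$, we have $\prob(D_n(\gamma)<j-t)\le e^{-t-j}$ whenever $d_n(\gamma)\ge4j$. These events are monotone in $\gamma$, so their union over all such $\gamma$ obeys the same bound. Summing over $j$ shows that $D_n(\gamma)\ge\lfloor d_n(\gamma)/4\rfloor-t$ for all $\gamma$, with probability at least $1-e^{-t}$. This gives the second bound.
\end{proof}

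\section{Proof of the Oracle Inequality}\label{aMain}

\begin{proof}[Proof of Lemma \ref{lGame}]
Let $\theta_f=(\tilde f(X_1),\dots,\tilde f(X_n),\hat\Pi(f))$. The function $\hat\Gamma$ is at most $n$, is concave in $r^2$ and tends to $\hat\Gamma(0)=0$ as $r\to0$. Hence $f\mapsto\theta_f$ is bounded and continuous. For fixed data, $\Psi(f,h)$ is a Lipschitz function of $(\theta_f,\theta_h)$.

Let $H_0$ be a countable dense subset of $H$. We can choose finitely many $f_j\in H_0$ such that each $h\in H$ has an $f_l$ with $\sup_f|\Psi(f,h)-\Psi(f,f_l)|\le1/(2n)$. The matrix $\Psi(f_j,f_l)$ is antisymmetric, so the corresponding zero-sum game has value $0$ by the minimax theorem. There are therefore rational weights with $\sum_jw_j\Psi(f_j,f_l)\le1/(2n)$ for all $l$. This mixture has the required property. The property need only be checked for $h\in H_0$, so taking the first valid mixture in a fixed enumeration of the rational mixtures of $H_0$ is a measurable choice.
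\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
By scaling, we may assume that $M=1$, so that $|g|\le1$. Until $\eta$ is fixed in Step 4, no constant $c$ depends on $\eta$. Define
\[
\cE(f)=\|\tilde f-g\|_2^2,\qquad\Pi(f)=\int\omega(f)\,dP+\frac{\Gamma(\|f\|_H)}{\eta n},\qquad F(f)=\cE(f)+\eta^{-1/2}\Pi(f).
\]
Fix a deterministic $h\in H$ with $F(h)\le\inf F+1/n$. Put $\tau=t/(\eta n)\ge1/n$ and
\begin{gather*}
\Delta(f)=\cE(f)-\cE(h),\qquad\Omega(f)=\hat\Pi(f)+\Pi(h)+\tau,\\
v(f)=\|\tilde f-\tilde h\|_2^2,\qquad v_n(f)=\|\tilde f-\tilde h\|_n^2.
\end{gather*}

\emph{Step 1: the gain from clipping pays for $\omega$.} Since $|g|\le1$, we have pointwise
\[
(f-g)^2\ge(\tilde f-g)^2+2b(f)+b(f)^2\ge(\tilde f-g)^2+\eta^{-1/2}\omega(f).
\]
Take $\gamma=\eta^{3/2}n\lambda$ in the definition of $\Gamma$. As $d_n(\gamma)\le\eta^{-3/2}N(\lambda)$, we obtain
\begin{equation}\label{eSlack}
\inf F\le A(\lambda)+\eta^{-3}N(\lambda)/n\quad\text{for all }\lambda>0.
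\end{equation}

\emph{Step 2: approximate convexity.} Let $f\in H$ and $f_*=(f+h)/2$. The value of $\tilde f_*$ lies between those of $\tilde f$ and $\tilde h$, and $V_2$ is a contraction. Hence
\[
\left|\tilde f_*-\frac{\tilde f+\tilde h}{2}\right|\le\min\left(\frac{b(f)+b(h)}{2},2\right)\le2\eta^{-1/2}(\omega(f)+\omega(h)).
\]
The map $u\mapsto(u-g(x))^2$ is $6$-Lipschitz on $[-2,2]$, so the parallelogram law gives
\[
\cE(f_*)\le\cE(h)+\Delta(f)/2-v(f)/4+12\eta^{-1/2}(\Pi(f)+\Pi(h)).
\]
Both $\omega(u)$ and $\Gamma(|u|)$ are non-negative and non-decreasing in $|u|$, so $\Pi(f_*)\le\Pi(f)+\Pi(h)$. Inserting these bounds into $F(h)\le F(f_*)+1/n$ yields
\begin{equation}\label{eConvex}
\eta v(f)\le2\eta\Delta(f)+52\eta^{1/2}(\Pi(f)+\Pi(h))+4\tau.
\end{equation}

\emph{Step 3: concentration.} For $z=(x,y)$, let
\begin{align*}
\chi_1(u,z)&=(V_2u-\tilde h(x))^2,\\
\chi_2(u,z)&=\omega(u)-\omega(h(x)),\\
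\chi_3(u,z)&=V_{1/\eta}\left((y-V_2u)^2-(y-\tilde h(x))^2\right).
\end{align*}
Each $\chi_j$ vanishes at $u=h(x)$ and is bounded in modulus by $16/\eta$. The Lipschitz constants in $u$ are at most $8$, $3$ and $2|y|+4$. By ($Y$0), the functions $(u,z)\mapsto\eta\chi_j(h(x)+u/\eta,z)/16$ are admissible.

Apply Lemma \ref{lLocal} to these three functions, Lemma \ref{lGamma} with $r_0=\|h\|_H$, and \eqref{eChern} to the variables $\eta\omega(h(X_i))/2$. From now on we work on the event on which all the conclusions hold, which has probability at least $1-6e^{-t}$. On this event, for all $f\in H$,
\begin{equation}\label{ePen}
\hat\Pi(h)\le2\Pi(h)+5\tau,\qquad\Gamma(\|f\|_H)/(\eta n)\le4\hat\Pi(f)+8\tau.
\end{equation}
We evaluate the bound of Lemma \ref{lLocal} at $\eta(f-h)$. Since $|f-h|\le|\tilde f-\tilde h|+b(f)+b(h)$ and $\eta\le1/2$,
\begin{align*}
\eta^{-1}\min(\eta^2(f-h)^2,1)&\le3\eta(\tilde f-\tilde h)^2+3\omega(f)+3\omega(h),\\
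\Gamma(\eta\|f-h\|_H)&\le\Gamma(\|f\|_H)+\Gamma(\|h\|_H).
\end{align*}
Together with \eqref{ePen}, this gives, for $j=1,2,3$ and all $f\in H$,
\begin{equation}\label{eChi}
\left|\frac1n\sum_{i=1}^n\chi_j(f(X_i),Z_i)-\E\chi_j(f(X),Z)\right|\le c\left(\eta v_n(f)+\Omega(f)\right).
\end{equation}
We require $c\eta\le1/2$ for this constant $c$. The case $j=1$ then gives $v_n(f)\le2v(f)+2c\,\Omega(f)$. After increasing $c$, we may thus replace $v_n$ by $v$ in \eqref{eChi}.

The case $j=2$ and \eqref{ePen} give $\Pi(f)\le c(\eta v(f)+\Omega(f))$. For $j=3$, let $\xi=(Y-\tilde f(X))^2-(Y-\tilde h(X))^2$. Then $\E\xi=\Delta(f)$ and $\E\xi^2\le36v(f)$. Since $|V_{1/\eta}\xi-\xi|\le\eta\xi^2$, truncation changes the mean by at most $36\eta v(f)$. We conclude that there is an absolute constant $c_1\ge1$ such that
\begin{equation}\label{eConc}
\Pi(f)+|\hat\Delta(f,h)-\Delta(f)|\le c_1\left(\eta v(f)+\Omega(f)\right)\quad\text{for all }f\in H.
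\end{equation}

\emph{Step 4: conclusion.} Fix $\eta$ to satisfy the requirement in Step 3 and $\eta^{-1/4}\ge14c_1$. Then $52c_1\eta^{1/2}\le1$, and $\vartheta=1-2c_1\eta$ lies in $[1/2,1]$. Substitute \eqref{eConvex} into \eqref{eConc}. The multiple of $\Pi(f)$ on the right is absorbed by the left, and we obtain
\[
\hat\Delta(f,h)\ge\vartheta\Delta(f)-6c_1\Omega(f)\ge\vartheta\Delta(f)-\eta^{-1/4}\Omega(f).
\]
This holds whatever the sign of $\Delta(f)$. By the definition of $\Psi$ and \eqref{ePen},
\[
\Psi(f,h)\ge\vartheta\Delta(f)-6\eta^{-1/4}(\Pi(h)+\tau)\quad\text{for all }f\in H.
\]
Averaging over the mixture in Lemma \ref{lGame} gives $\vartheta\sum_jw_j\Delta(f_j)\le7\eta^{-1/4}(\Pi(h)+\tau)$. By convexity of the squared norm and $\eta^{-1/4}\ge14$,
\[
\|\hat g-g\|_2^2\le\cE(h)+14\eta^{-1/4}(\Pi(h)+\tau)\le F(h)+\eta^{-1/2}\tau.
\]
The theorem follows from \eqref{eSlack}, after replacing $t$ by $t+\log6$.
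\end{proof}

\section{Proof of the Lower Bounds}

In both proofs, we verify ($N$) using $N(\lambda)\le\lambda^{-p}\sum_j\mu_j^p$.

\begin{proof}[Proof of Theorem \ref{tFail}]
Let $S=\{0,1\}$ and $P(\{1\})=q$, where $nq=\rho^{-2\beta/(1-\beta)}\le1$. Let $H$ consist of all functions on $S$, with
\[
\|f\|_H^2=nf(0)^2+\rho^2\left(f(1)-4n^{1/2}f(0)\right)^2.
\]
Then $k(0,0)=1/n$ and $k(1,1)=16+\rho^{-2}$. There are two eigenvalues, each at most $17$, so ($N$) holds with $Q=34$.

Put $a=n^{-\beta/2}$, $g(0)=a$ and $g(1)=0$. Let $h(0)=a$ and $h(1)=4an^{1/2}$. We have
\[
\|h\|_2\le17^{1/2}a,\quad\|h\|_H=an^{1/2},\quad\|g-h\|_2=4a(nq)^{1/2},\quad\|g-h\|_H=4\rho an^{1/2}.
\]
By \eqref{eInter}, $\|h\|_\beta\le5$ and $\|g-h\|_\beta\le4$. Hence ($g$1) holds with $B=9$.

Some $X_i$ equals $1$ with probability $1-(1-q)^n\ge nq/2$. On this event, comparing the loss of $\hat h_r$ with that of the zero function gives $|\hat h_r(1)|\le an^{1/2}$. For $r\le\rho$, the norm constraint gives
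\[
|\hat h_r(1)-4n^{1/2}\hat h_r(0)|\le1\le an^{1/2}.
\]
It follows that $|\hat h_r(0)|\le a/2$, so $\|V\hat h_r-g\|_2^2\ge(1-q)a^2/4\ge n^{-\beta}/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tLower}]
We use standard testing bounds \citep[Chapter 2]{Tsy}. If two distributions have Kullback--Leibler divergence at most $D$, then the average of the two error probabilities of any test is at least $\max((1-(D/2)^{1/2})/2,\ e^{-D}/4)$.

Let $S=\{0,1,2,\dots\}$. Put $k(i,i)=i^{1-1/p}$ for $i\ge1$, and let all other values of $k$ be zero. Then $\|f\|_H^2=\sum_{i\ge1}i^{1/p-1}f(i)^2$ for $f\in H$.

(a) Let $P$ be uniform on $\{d,\dots,2d-1\}$. There are $d$ non-zero eigenvalues, each at most $d^{-1/p}$, so ($N$) holds with $Q=1$. Let $g$ take the values $\pm a$ on this set and vanish elsewhere. Then $\|g\|_\infty=a$ and $\|g\|_H\le a(2d)^{1/(2p)}$. By \eqref{eInter}, ($g$2) and ($g$3) hold with $B=C=1$ whenever $a\le(2d)^{-\beta/(2p)}$. Changing one sign of $g$ gives a divergence of $2na^2/d$ between the distributions of the data. Each point at which $\hat f$ has the wrong sign, counting $0$ as positive, adds at least $a^2/d$ to the squared error.

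First take $d=\lceil n^{p/(\beta+p)}\rceil$ and $a=(2d)^{-\beta/(2p)}/4$. The divergence is at most $1/8$. If the signs are uniformly random, the expected proportion of wrong signs is therefore at least $3/8$. The proportion is then at least $1/8$ with probability at least $1/4\ge e^{-t}$. Hence, for some choice of signs, the squared error is at least $a^2/8\ge4^{-\beta/p}n^{-\beta/(\beta+p)}/128$ with this probability.

Next take $d=1$ and $a^2=2^{-\beta/p}t/(8n)$. The divergence is at most $t/4$. For one of the two signs, the squared error is at least $a^2$ with probability at least $e^{-t/4}/4\ge e^{-t}$. Using whichever construction gives the larger error proves (a).

(b) Let $P(\{1\})=q=1/(2n)$ and $P(\{0\})=1-q$, so that ($N$) holds with $Q=1$. Let $g(1)=\pm q^{-(1-\beta)/2}$ and let $g$ vanish elsewhere. Then $\|g\|_2^2=q^\beta$, and \eqref{eInter} gives ($g$1) with $B=1$. With probability at least $1/2$, no $X_i$ equals $1$, in which case the data do not depend on the sign. For one of the two signs, the squared error is thus at least $q^\beta$ with probability at least $1/4$.
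\end{proof}

\end{document}
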